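\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{condition}[theorem]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gd}{g^\dagger}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Shape constraints remove the ill-posedness of instrumental regression exactly at step functions and polyhedral functions}
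\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
We study instrumental regression with a monotone function of one regressor or a convex function of several regressors.
Under an injectivity assumption, a convex quadratic program estimates every polyhedral function, and every step function away from its jumps, at the rate $n^{-1/2}$, however ill-posed the equation is.
Neither a source condition nor a monotone instrument is needed.
For compact operators with a regular kernel, no other functions admit this rate locally uniformly.
The proofs adapt a duality argument of Flemming and Gerth for $\ell^1$-regularization.
\end{abstract}

\section{Setting and main theorem}

Let $(Y_i,X_i,W_i)$, $i=1,\ldots,n$, be independent copies of a triple $(Y,X,W)$ with
\begin{equation}\label{eq:model}
Y=\gd(X)+U,\qquad\E[U\mid W]=0,\qquad\sigma^2:=\E U^2<\infty.
\end{equation}
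The regressor $X$ has a bounded density on a compact convex polytope $\Omega\subset\R^d$, the instrument $W$ takes values in $\R^l$, and their joint law is unknown.
With $Th:=\E[h(X)\mid W]$, the function $\gd$ solves $Tg=\E[Y\mid W]$, an equation which is typically ill-posed.
We assume that $\gd$ lies in one of the following two classes $\cG$:
\begin{itemize}
\item[(M)] the bounded nondecreasing functions on $\Omega=[0,1]$,
\item[(C)] the bounded convex functions on $\Omega$, with $d$ arbitrary.
\end{itemize}

Fix a continuous positive definite kernel $\kappa$ on $\R^l$ with $\kappa(w,w)\leq1$ whose reproducing kernel Hilbert space $H$ is a dense subspace of $C_0(\R^l)$, for instance the Gaussian kernel. With $\kappa_w:=\kappa(w,\cdot)$ put
\begin{equation*}
Ah:=\E[h(X)\kappa_W],\quad A_nh:=\frac1n\sum_{i=1}^nh(X_i)\kappa_{W_i},\quad b_n:=\frac1n\sum_{i=1}^nY_i\kappa_{W_i}.
\end{equation*}
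Then $\E b_n=A\gd$ and $\|Ah\|_H\leq\|Th\|_2$, where $\|\cdot\|_2$ is the $L^2$-norm for the law of $W$.
Our estimator $\hat g_n$ is any measurable solution of
\begin{equation}\label{eq:est}
\|A_ng-b_n\|_H\to\min_{g\in\cG,\ \|g\|_\infty\leq B}.
\end{equation}
Criteria of this kind are well known \cite{DomLob04,ZISM23}. There is no penalty and no sieve, and the choice $B=n^{1/8}$ works for all large $n$.

Problem \eqref{eq:est} is a convex quadratic program in the values $v_i=g(X_i)$. In case (M) the $v_i\in[-B,B]$ are ordered like the $X_i$. In case (C) one looks for affine functions $\ell_i$ with $\ell_i(X_j)\leq\ell_j(X_j)=v_j$, $v_i\geq-B$, and $\ell_i\leq B$ at the vertices of $\Omega$. Then one takes $g=\max\{-B,\ell_1,\ldots,\ell_n\}$.

Without shape constraints, convergence rates for \eqref{eq:model} depend on the smoothness of $\gd$ relative to $T$, and they are logarithmic for severely ill-posed problems \cite{HalHor05,BCK07,CheRei11}.
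Rates under constraints were derived in \cite{GSV13} from a projected source condition.
Scaillet \cite{Sca16} showed that neither monotonicity nor convexity makes the problem well-posed in $L^2$.
The closest positive result is due to Chetverikov and Wilhelm \cite{CheWil17}. They treat case (M) with a \emph{monotone instrument}, that is, the law of $X$ given $W=w$ increases stochastically in $w$, in a quantified way. In shrinking neighborhoods of the \emph{constant} functions their sieve estimator converges, on interior subintervals and up to a logarithm, at the rate of ordinary nonparametric regression.

This leaves open at which functions a shape constraint removes the ill-posedness, whether the instrument has to be monotone, and whether convexity can play the same role. We are not aware of earlier answers, and we give them here.

Our assumption on the instrument is a form of injectivity. Write the law of $(X,W)$ as $\pi_x(dw)\,dx$, with finite measures $\pi_x$ of uniformly bounded mass. Then
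\begin{equation*}
\la Ah,\psi\ra_H=\int_\Omega h\,A^\ast\psi\,dx,\qquad(A^\ast\psi)(x):=\int\psi\,d\pi_x.
\end{equation*}
Let $r:=1$ in case (M) and $r:=0$ in case (C).
We call the instrument \emph{strongly complete} if $A^\ast$ maps $H$ into $C^r(\Omega)$ and if $u=0$ is the only element of $C^r(\Omega)^\ast$ with $u(A^\ast\psi)=0$ for all $\psi\in H$.
In case (C) the second requirement says that $\int\pi_x\,u(dx)\neq0$ for each nonzero signed measure $u$. This is the usual completeness assumption \cite{NewPow03} with measures in place of functions. Examples follow in Section~\ref{sc:range}.

A \emph{partition} $\tau$ is a finite family of $d$-dimensional simplices, called cells, which have disjoint interiors and whose union is $\Omega$.
Let $V_\tau$ be the space of functions which are constant (M) or affine (C) in the interior of each cell.
In case (M) let $S$ be the set of cell endpoints in $(0,1)$ and put $\omega(x):=\dist(x,S)$. If $S$ is empty, and always in case (C), put $\omega:=1$. Define
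\begin{equation*}
\|h\|_\tau:=\int_\Omega\omega\,|h|\,dx,\qquad e_\tau(g):=\min_{p\in V_\tau}\|g-p\|_\tau.
\end{equation*}
We call $\gd$ \emph{sparse} if $e_\tau(\gd)=0$ for some $\tau$. In case (M) these are the step functions. In case (C) they are the polyhedral functions, that is, the maxima of finitely many affine functions (up to values on $\partial\Omega$).

\begin{theorem}\label{th:main}
Let the instrument be strongly complete. For each partition $\tau$ there is a constant $\gamma_\tau$, depending only on $\tau$, $\kappa$ and the law of $(X,W)$, such that
\begin{equation}\label{eq:stab}
\|g-\gd\|_\tau\leq3e_\tau(\gd)+\gamma_\tau\|A(g-\gd)\|_H\qquad\text{for all }g,\gd\in\cG,
\end{equation}
and such that in model \eqref{eq:model}, for all $\gd\in\cG$, all $n$ and all $B\geq\|\gd\|_\infty$,
\begin{equation}\label{eq:rate}
\E\|\hat g_n-\gd\|_\tau\leq3e_\tau(\gd)+\gamma_\tau\left(\frac{\sigma+\|\gd\|_\infty}{n^{1/2}}+\frac{B}{n^{5/8}}\right).
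\end{equation}
\end{theorem}

The proof occupies Sections~\ref{sc:proof1} and \ref{sc:proof2}. The estimator does not know $\tau$. In case (C) the norm is the $L^1$-norm for every $\tau$, so for $\|\gd\|_\infty\leq B\leq n^{1/8}$ the risk is at most $\varphi(n^{-1/2})$ with
\begin{equation*}
\varphi(t):=\inf_\tau\bigl(3e_\tau(\gd)+\gamma_\tau(1+\sigma+\|\gd\|_\infty)\,t\bigr).
\end{equation*}
Since $\inf_\tau e_\tau(\gd)=0$, this tends to zero for every bounded convex $\gd$. For sparse functions we obtain the parametric rate.

\begin{corollary}\label{th:cor}
Let the instrument be strongly complete, let $\gd$ be sparse and let $\|\gd\|_\infty\leq B\leq n^{1/8}$. If $K$ is a compact subset of the interior of $\Omega$ which contains no jump (M) or kink (C) of $\gd$, then
\begin{equation*}
\E\sup_K|\hat g_n-\gd|=\cO(n^{-1/2}).
\end{equation*}
Moreover, $\E\|\hat g_n-\gd\|_{L^1(\Omega)}$ is $\cO(n^{-1/2})$ for polyhedral functions in case (C) and for constants in case (M). For step functions it is $\cO(n^{-1/4})$.
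\end{corollary}

\begin{proof}
Choose $\tau$ with $e_\tau(\gd)=0$, in case (M) with $S$ equal to the set of jumps. Then $h:=\hat g_n-\gd$ satisfies $\E\|h\|_\tau=\cO(n^{-1/2})$, which proves the $L^1$-bounds if $\omega=1$.
Each point of $K$ is the center of a ball on which $h$ is monotone or convex and $\omega$ is bounded below. On the concentric ball of half the radius, $|h|\leq c\|h\|_\tau$ by Lemma~\ref{th:interior} below. Finitely many of the smaller balls cover $K$.

Close to a jump, $\hat g_n$ lies between its values at two fixed continuity points of $\gd$ in $(0,1)$. So $|h|\leq2\|\gd\|_\infty+c\|h\|_\tau$ there, and for small $t$
\begin{equation*}
\|h\|_{L^1}\leq t^{-1}\|h\|_\tau+ct\,(\|\gd\|_\infty+\|h\|_\tau).
\end{equation*}
Take $t$ of order $n^{-1/4}$.
\end{proof}

To state the converse, fix the law of $(X,W)$. For $g\in\cG$ let $\E_g$ refer to the model $Y=Tg+\varepsilon$, where $\varepsilon$ is standard normal and independent of $(X,W)$. This is an instance of \eqref{eq:model} with structural function $g$ and $\sigma^2\leq1+\|g\|_\infty^2$, as in \cite{CheRei11}. No test can reliably distinguish $\gd$ from an element of
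\begin{equation*}
\cN_n:=\bigl\{g\in\cG:\|g\|_\infty\leq\|\gd\|_\infty+1,\ \|T(g-\gd)\|_2\leq n^{-1/2}\bigr\}.
\end{equation*}

\begin{theorem}\label{th:converse}
Let the instrument be strongly complete. Assume that $\pi_x$ has a density $k_x$ with respect to the law of $W$ and that $x\mapsto k_x$ is a $C^r$-map from $\Omega$ into $L^2$. For $\gd\in\cG$ the following are equivalent:
\begin{itemize}
\item[(i)] $\gd$ is sparse.
\item[(ii)] There are $\tau$ and $c$ with $\|g-\gd\|_\tau\leq c\|T(g-\gd)\|_2$ for all $g\in\cG$.
\item[(iii)] For some $\tau$, the estimator \eqref{eq:est} with $B=n^{1/8}$ satisfies
\[
\sup_{g\in\cN_n}\E_g\|\hat g_n-g\|_\tau=\cO(n^{-1/2}).
\]
\item[(iv)] For some $\tau$, with the infimum taken over all estimators,
\[
\liminf_{n\to\infty}\ n^{1/2}\inf_{\tilde g}\sup_{g\in\cN_n}\E_g\|\tilde g-g\|_\tau<\infty.
\]
\end{itemize}
\end{theorem}

Section~\ref{sc:range} relates strong completeness to source conditions. Section~\ref{sc:proof2} also contains the limit distribution of $\hat g_n$, and Theorem~\ref{th:converse} is proved in Section~\ref{sc:proof3}. The letter $c$ denotes constants which may change from line to line.

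\section{The range of $A^\ast$ and source conditions}\label{sc:range}

Suppose that $A^\ast$ maps $H$ into $C^r(\Omega)$. It is then bounded by the closed graph theorem, and $\la Au,\psi\ra_H:=u(A^\ast\psi)$ extends $A$ to a weak*-to-weak continuous operator on $C^r(\Omega)^\ast$.

\begin{lemma}\label{th:dense}
If $A^\ast H\subseteq C^r(\Omega)$, the following are equivalent:
\begin{itemize}
\item[(i)] The instrument is strongly complete.
\item[(ii)] The extension of $A$ to $C^r(\Omega)^\ast$ is injective.
\item[(iii)] The range $\cR(A^\ast)$ is dense in $C^r(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both (i) and (ii) say that no nonzero functional annihilates $\cR(A^\ast)$. By the Hahn--Banach theorem this is (iii).
\end{proof}

As an example, let $X=m(W)+V$ with standard normal $V$ independent of $W$, conditioned on $X\in\Omega$. Thus $\pi_x(dw)=c\,\phi(x-m(w))\,\nu(dw)$, with $\phi$ the normal density and $\nu$ a probability measure. Let $m$ be any bounded measurable map such that the support of $\nu\circ m^{-1}$ has an interior point.
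If $Au=0$, then the real analytic function $t\mapsto u(\phi(\cdot-t))$ vanishes at $m(w)$ for $\nu$-almost all $w$. Hence it vanishes everywhere, and taking Fourier transforms gives $u=0$.
So the instrument is strongly complete, and the hypothesis of Theorem~\ref{th:converse} holds as well. The map $m$ may oscillate arbitrarily, and the singular values of $T$ decay faster than any power.

Ordinary regression, $W=X$, is another example if $\kappa$ is Gaussian and $X$ has a positive $C^r$-density. Here Theorem~\ref{th:main} applies, but Theorem~\ref{th:converse} does not.

Fast rates are usually tied to membership in the range of the adjoint. For instance, in the unconstrained model such a condition on $\xi$ is necessary for estimating $\int\xi\gd\,dx$ at the rate $n^{-1/2}$ \cite{SevTri12}. In the first example above $\cR(A^\ast)$ consists of analytic functions, so conditions of this type are very restrictive.

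The idea which avoids them is due to Flemming and Gerth \cite{FleGer18}. They observed that an injective, weak*-to-weak continuous operator on $\ell^1$ has an adjoint with dense range in $c_0$. Each finite sign pattern can therefore be matched by an element of the range, up to a uniformly small remainder. The $\ell^1$-penalty absorbs the remainder, and a linear convergence rate at sparse solutions follows.

We follow their scheme, with Lemma~\ref{th:dense} as the first step. Since \eqref{eq:est} has no penalty, the shape constraint has to absorb the remainder. In addition, the operator is estimated from the data.
Related dual elements appear in sparse deconvolution \cite{DuvPey15}, and a related stability estimate for finite mixtures is in \cite{GasHan14}. For direct observations, the adaptation of shape constrained least squares to step functions and piecewise affine functions is well known \cite{CGS15,GunSen15}.

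Let $\cK_\tau$ be the cone of bounded functions which are nondecreasing (M) or convex (C) in the interior of each cell of $\tau$. Values on cell boundaries are ignored, since almost surely no $X_i$ lies there. The basic observation is that
\begin{equation}\label{eq:cone}
g-p\in\cK_\tau\qquad\text{for all }g\in\cG\text{ and }p\in V_\tau.
\end{equation}
Our counterpart of the source-type condition in \cite{FleGer18} reads as follows.

\begin{condition}\label{cond}
There is a finite set $\Psi\subset H$ such that
\begin{itemize}
\item[(i)] $|A^\ast\psi|\leq\omega$ on $\Omega$ for all $\psi\in\Psi$,
\item[(ii)] for each $h\in\cK_\tau$ some $\psi\in\Psi$ satisfies $\la Ah,\psi\ra_H\geq\frac34\|h\|_\tau$.
\end{itemize}
\end{condition}

In other words, finitely many transformed instruments $\psi(W)$ control the whole infinite-dimensional cone. They occur only in the proofs. The ill-posedness is confined to the size of $\|\psi\|_H$, which affects the constant $\gamma_\tau$ but not the rate.

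\section{Proof part I: stability estimate}\label{sc:proof1}

Fix a partition $\tau$. We show that strong completeness implies Condition~\ref{cond}, and we begin with a standard fact.

\begin{lemma}\label{th:interior}
Let $O\subset\R^d$ be open, bounded and convex and let $K\subset O$ be compact. There is a constant $c$ such that
\begin{equation*}
\sup_K|h|+\Lip(h|_K)\leq c\int_O|h|\,dx
\end{equation*}
for all convex $h$ on $O$. If $d=1$, the bound for $\sup_K|h|$ also holds for all monotone $h$.
\end{lemma}

\begin{proof}
For convex functions see \cite[Section~6.3]{EvaGar92}. A monotone function is bounded on $K$ by its means over the two intervals in $O$ to the left and to the right of $K$.
\end{proof}

The next proposition supplies the analogue of the finitely many sign patterns in $\ell^1$. An element of $\cK_\tau$ can concentrate at the cell boundaries, but only with a sign that is known in advance.

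\begin{proposition}\label{th:signs}
For each $\mu\in(0,1)$ there is a finite set $\Xi\subset C^\infty(\Omega)$ such that $|\xi|\leq\omega$ for all $\xi\in\Xi$ and
\begin{equation*}
\max_{\xi\in\Xi}\int_\Omega\xi h\,dx\geq(1-\mu)\|h\|_\tau\qquad\text{for all }h\in\cK_\tau.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the union of the cell boundaries. In case (C) put $s:=1$. In case (M) put $s:=-1$ on the left half and $s:=1$ on the right half of each cell. Then $s\omega$ is smooth near $\Sigma$. Indeed, in case (M) it equals $a-x$ near $a\in S$, and it is affine near $0$ and near $1$.

The set $\mathcal B:=\{h\in\cK_\tau:\|h\|_\tau=1\}$ has two properties.

First, the negative parts $(sh)^-$, $h\in\mathcal B$, are uniformly bounded. In case (C), $h$ lies above a supporting affine function at the barycenter of the cell, and Lemma~\ref{th:interior} bounds the value and the slope of that function. In case (M), $sh\geq-|h(z)|$ on a cell with midpoint $z$, and Lemma~\ref{th:interior} on a smaller interval around $z$ bounds $|h(z)|$.

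Second, $\mathcal B$ is totally bounded in $L^1(K)$ for each compact $K\subset\Omega\setminus\Sigma$. This follows from Lemma~\ref{th:interior} and the theorems of Arzel\`a--Ascoli (C) and Helly (M).

Let $K:=\{x\in\Omega:\dist(x,\Sigma)\geq t\}$. Choose $t>0$ so small that $s\omega$ is smooth where $\dist(x,\Sigma)<2t$ and that
\begin{equation*}
\int_{\Omega\setminus K}\omega\,(sh)^-\,dx\leq\frac\mu8\qquad\text{for all }h\in\mathcal B.
\end{equation*}
Take $h_1,\ldots,h_N\in\mathcal B$ such that each $h\in\mathcal B$ satisfies $\int_K\omega|h-h_j|\,dx\leq\mu/8$ for some $j$. For each $j$ there is a smooth $\xi_j$ with
\begin{equation*}
|\xi_j|\leq\omega,\qquad\xi_j=s\omega\ \text{ on }\Omega\setminus K,\qquad\int_K\xi_jh_j\,dx\geq\int_K\omega|h_j|\,dx-\frac\mu8.
\end{equation*}
To construct it, approximate $\omega\sgn h_j$ in $L^1(K)$ by a smooth $\zeta$ with $|\zeta|\leq\omega$ on $K$. Then put $\xi_j:=\chi s\omega+(1-\chi)\zeta$, where the smooth cut-off $0\leq\chi\leq1$ equals $1$ on $\Omega\setminus K$ and vanishes outside a sufficiently small neighborhood of that set.

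For $h\in\mathcal B$ and the corresponding $j$ we have
\begin{align*}
\int_K\xi_jh\,dx&\geq\int_K\omega|h|\,dx-\frac{3\mu}8,\\
\int_{\Omega\setminus K}\xi_jh\,dx&=\int_{\Omega\setminus K}\omega\bigl(|h|-2(sh)^-\bigr)\,dx\geq\int_{\Omega\setminus K}\omega|h|\,dx-\frac\mu4.
\end{align*}
Adding these inequalities proves the claim on $\mathcal B$, and homogeneity extends it to $\cK_\tau$.
\end{proof}

We now replace the sign functions by elements of $\cR(A^\ast)$. Since $\omega$ vanishes on $S$, this requires exact interpolation together with approximation, as in \cite{FleGer18}; see also \cite{Deu66}.

\begin{proposition}\label{th:approx}
Let the instrument be strongly complete. For each $\xi\in C^r(\Omega)$ and each $\mu>0$ there is $\psi\in H$ with $|A^\ast\psi-\xi|\leq\mu\omega$ on $\Omega$.
\end{proposition}

\begin{proof}
For $\omega=1$ this follows from Lemma~\ref{th:dense}. Otherwise we are in case (M) with $S\neq\emptyset$. Restriction to $S$ maps $\cR(A^\ast)$ onto a dense subspace of $\R^S$, hence onto $\R^S$. So for each $a\in S$ we may fix $\eta_a\in\cR(A^\ast)$ which equals $1$ at $a$ and $0$ at the other points of $S$. For $\eta\in\cR(A^\ast)$ the function
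\begin{equation*}
\tilde\eta:=\eta+\sum_{a\in S}\bigl(\xi(a)-\eta(a)\bigr)\eta_a\in\cR(A^\ast)
\end{equation*}
agrees with $\xi$ on $S$, and $\|\tilde\eta-\xi\|_{C^1}\leq c\|\eta-\xi\|_{C^1}$. By Lemma~\ref{th:dense} the right-hand side can be made smaller than $\mu$. The mean value theorem then gives $|\tilde\eta-\xi|\leq\mu\dist(\cdot,S)$.
\end{proof}

\begin{corollary}\label{th:cond}
If the instrument is strongly complete, then Condition~\ref{cond} holds for every partition, and so does \eqref{eq:stab}.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{th:signs} with $\mu=1/11$. For each $\xi\in\Xi$ take $\psi$ from Proposition~\ref{th:approx} with the same $\mu$, and let $\Psi$ consist of the elements $\psi/(1+\mu)$. Then (i) holds, and (ii) holds with the factor $(1-2\mu)/(1+\mu)=3/4$.

Put $\Gamma:=\max_{\psi\in\Psi}\|\psi\|_H$ and choose $p\in V_\tau$ with $\|\gd-p\|_\tau=e_\tau(\gd)$. By \eqref{eq:cone} and (ii), for each $g\in\cG$ there is $\psi\in\Psi$ with
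\begin{align}
\tfrac34\|g-p\|_\tau&\leq\la A(g-\gd),\psi\ra_H+\int_\Omega(\gd-p)A^\ast\psi\,dx\notag\\
&\leq\Gamma\|A(g-\gd)\|_H+e_\tau(\gd),\label{eq:key}
\end{align}
where the second step uses (i). Now \eqref{eq:stab} follows from the triangle inequality.
\end{proof}

\section{Proof part II: convergence rates}\label{sc:proof2}

It remains to replace $A$ by $A_n$. The error has to be small relative to $\|h\|_\tau$, up to a term of smaller order than $n^{-1/2}$.

We use Bernstein's inequality in Hilbert spaces \cite[Theorem~3.4]{Pin94}. If $\zeta_1,\ldots,\zeta_n$ are independent and centered, with $\|\zeta_i\|\leq b$ and $\sum_i\E\|\zeta_i\|^2\leq v$, then $\|\sum_i\zeta_i\|\geq t$ has probability at most $2\exp(-t^2/(2v+2bt/3))$.

Let $P$ be the law of $X$, let $P_n$ be its empirical counterpart and put $\lambda:=(\log n)/n$ for $n\geq2$. The density of $X$ is bounded. So for each Borel set $D\subseteq\Omega$ of volume $|D|$, with probability at least $1-4n^{-3}$,
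\begin{equation}\label{eq:bern}
\|(A_n-A)1_D\|_H\leq c\bigl(\sqrt{|D|\lambda}+\lambda\bigr),\qquad(P_n+P)(D)\leq c(|D|+\lambda),
\end{equation}
with $c$ independent of $D$ and $n$. We also use the trivial bound $\|(A_n-A)h\|_H\leq\int|h|\,d(P_n+P)$.

\begin{proposition}\label{th:emp}
For each partition $\tau$ and each $\mu>0$ there is a constant $c_\mu$ such that, with probability at least $1-c_\mu/n$,
\begin{equation*}
\|(A_n-A)h\|_H\leq\mu\|h\|_\tau+c_\mu\|h\|_\infty n^{-5/8}\qquad\text{for all }h\in\cK_\tau.
\end{equation*}
\end{proposition}

\begin{proof}
By enlarging $c_\mu$ we may assume that $n$ is large. In both cases we apply \eqref{eq:bern} to $\cO(n^2)$ deterministic sets, which gives the stated probability.

\emph{Case (M).} Apply \eqref{eq:bern} to all intervals with endpoints in $n^{-1}\mathbb Z$. An arbitrary interval $J$ differs from one of these by parts of two intervals of length $1/n$, each of which contributes at most $c\lambda$. With Young's inequality we obtain, for all intervals $J$,
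\begin{equation*}
\|(A_n-A)1_J\|_H\leq c\bigl(\sqrt{|J|\lambda}+\lambda\bigr)\leq\frac\mu4|J|^2+c_\mu\lambda^{2/3}.
\end{equation*}
If $J$ lies in a cell, then $\omega\geq\dist(\cdot,\partial J)$ on $J$, and therefore $|J|^2/4\leq\int_J\omega\,dx$. On each cell,
\begin{equation*}
h=\int_0^{\|h\|_\infty}\bigl(1_{\{h>t\}}-1_{\{h<-t\}}\bigr)\,dt,
\end{equation*}
and the level sets in this formula are intervals. Integrate the preceding estimate over $t$, sum over the cells and use $\lambda^{2/3}\leq cn^{-5/8}$.

\emph{Case (C).} Each simplex is a finite union of parallelotopes. To see this, choose for a given point $z$ affine coordinates in which the simplex is $\{y\geq0,\ \sum y_j\leq1\}$ and $\sum z_j<1$. For small $\delta>0$ the box $\prod_j[0,z_j+\delta]$ lies in the simplex and is a relative neighborhood of $z$. Compactness gives a finite cover.

Hence $\Omega$ is a finite disjoint union of Borel sets $D$, each contained in a parallelotope $R$ in whose interior all $h\in\cK_\tau$ are convex. As $\mu$ is arbitrary, it suffices to estimate $(A_n-A)(h1_D)$ for one such pair. After an affine change of coordinates, $R=[0,1]^d$.

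We use a dyadic decomposition of the kind familiar from entropy bounds for convex functions \cite{GaoWel17}. Divide $(0,1)$ into the intervals $[2^{-j-1},2^{-j}]$, $j\geq1$, and their reflections at $1/2$. Their products $Q$ tile the interior of $R$. The concentric boxes $Q^\ast$ with doubled side lengths lie in the interior of $R$, and no point belongs to more than $6^d$ of them.

Call $Q$ large if $|Q|\geq n^{-3/4}$. Only $\cO((\log n)^d)$ boxes have all sides of length at least $n^{-3/4}$, and the other boxes have total volume $\cO(n^{-3/4})$. So there are $\cO((\log n)^d)$ large boxes, and their complement $E$ in $R$ has volume
\begin{equation*}
|E|\leq c(\log n)^dn^{-3/4}\leq cn^{-5/8}.
\end{equation*}
By \eqref{eq:bern}, the set $E\cap D$ contributes at most $c\|h\|_\infty n^{-5/8}$.

Fix an integer $N$ and split each large box $Q$ into $N^d$ congruent boxes $Q'$. With $m_Q:=|Q|^{-1}\int_{Q^\ast}|h|\,dx$, Lemma~\ref{th:interior} and rescaling give
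\begin{equation*}
\sup_Q|h|\leq c\,m_Q,\qquad\osc_{Q'}h\leq c\,m_Q/N.
\end{equation*}
Since $|Q'|\geq N^{-d}n^{-3/4}$, for large $n$ the bounds \eqref{eq:bern} yield
\begin{equation*}
\|(A_n-A)1_{Q'\cap D}\|_H\leq|Q'|/N,\qquad(P_n+P)(Q'\cap D)\leq c|Q'|.
\end{equation*}
Writing $h$ on $Q'$ as its value at the center plus a remainder, we find
\begin{equation*}
\|(A_n-A)(h1_{Q'\cap D})\|_H\leq c\,m_Q|Q'|/N.
\end{equation*}
The sum over all $Q'$ is at most $6^dcN^{-1}\int_R|h|\,dx$, with $c$ independent of $N$. It remains to choose $N$ large.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rate}]
Let $\Psi$, $\Gamma$ and $p$ be as in the proof of Corollary~\ref{th:cond}. We have $\|p\|_\tau\leq2\|\gd\|_\tau$ and $V_\tau$ has finite dimension, so $\|p\|_\infty\leq c\|\gd\|_\infty$. The vector
\begin{equation*}
\Delta_n:=b_n-A_np-A(\gd-p)
\end{equation*}
is the centered average of the vectors $(Y_i-p(X_i))\kappa_{W_i}$. Consequently $\E\|\Delta_n\|_H\leq c(\sigma+\|\gd\|_\infty)n^{-1/2}$. For $g\in\cG$ with $\|g\|_\infty\leq B$,
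\begin{equation*}
A(g-\gd)=(A-A_n)(g-p)+(A_ng-b_n)+\Delta_n.
\end{equation*}
Insert this into \eqref{eq:key} and apply Proposition~\ref{th:emp} with $\mu=1/(4\Gamma)$ to $g-p\in\cK_\tau$. With probability at least $1-c/n$ we obtain, for all such $g$ simultaneously,
\begin{equation*}
\tfrac12\|g-p\|_\tau\leq e_\tau(\gd)+\Gamma\bigl(\|A_ng-b_n\|_H+\|\Delta_n\|_H+cBn^{-5/8}\bigr),
\end{equation*}
and therefore
\begin{equation}\label{eq:uniform}
\|g-\gd\|_\tau\leq3e_\tau(\gd)+2\Gamma\bigl(\|A_ng-b_n\|_H+\|\Delta_n\|_H+cBn^{-5/8}\bigr).
\end{equation}
Take $g=\hat g_n$. Since $\gd$ is feasible in \eqref{eq:est},
\begin{equation*}
\E\|A_n\hat g_n-b_n\|_H\leq\E\Bigl\|\frac1n\sum_{i=1}^nU_i\kappa_{W_i}\Bigr\|_H\leq\sigma n^{-1/2}.
\end{equation*}
On the exceptional event the error is at most $2B|\Omega|$, which adds $cB/n$ to the expectation. This completes the proof of Theorem~\ref{th:main}.
\end{proof}

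The same estimates give the limit distribution, by the usual projection onto a tangent cone (cf.\ \cite{Gey94}). Put
\begin{equation*}
\cD:=\{(g-\gd)/t:g\in\cG,\ t>0\}.
\end{equation*}
Let $\cC$ be the closure of the convex cone $A\cD$ in $H$ and let $\Pi$ be the metric projection onto $\cC$. Let $Z$ be the centered Gaussian vector in $H$ with the covariance of $U\kappa_W$.

\begin{proposition}\label{th:limit}
Let the instrument be strongly complete, let $\gd$ be sparse and let $\|\gd\|_\infty+1\leq B=o(n^{1/8})$. For each $\xi\in C^r(\Omega)$ there is a continuous function $L_\xi$ on $\cC$ with $L_\xi(Ah)=\int\xi h\,dx$ for $h\in\cD$, and
\begin{equation*}
n^{1/2}\int_\Omega\xi\,(\hat g_n-\gd)\,dx\to L_\xi(\Pi Z)\qquad\text{in distribution}.
\end{equation*}
\end{proposition}

\begin{proof}
Choose $\tau$ with $e_\tau(\gd)=0$. Then $\cD\subseteq\cK_\tau$, and $\|h\|_\tau\leq\gamma_\tau\|Ah\|_H$ on $\cD$ by \eqref{eq:stab}. Proposition~\ref{th:approx} provides $\psi_j\in H$ with
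\begin{equation*}
\Bigl|\int_\Omega\xi h\,dx-\la Ah,\psi_j\ra_H\Bigr|\leq\frac{\gamma_\tau}j\|Ah\|_H\qquad\text{for }h\in\cD.
\end{equation*}
So the functionals $\la\cdot,\psi_j\ra_H$ converge uniformly on bounded subsets of $\cC$. Their limit is $L_\xi$.

Put $h_n:=n^{1/2}(\hat g_n-\gd)\in\cD$ and $Z_n:=n^{1/2}(b_n-A_n\gd)$. By the central limit theorem in $H$, $Z_n\to Z$ in distribution. By \eqref{eq:rate}, $\|h_n\|_\tau$ is bounded in probability, and $\|h_n\|_\infty n^{-5/8}\leq2Bn^{-1/8}\to0$. As $\mu$ in Proposition~\ref{th:emp} is arbitrary, $(A_n-A)h_n\to0$ in probability.

For fixed $h\in\cD$ the function $\gd+n^{-1/2}h$ is feasible for large $n$, so $\|A_nh_n-Z_n\|_H\leq\|A_nh-Z_n\|_H$. Hence
\begin{equation*}
\|Ah_n-Z_n\|_H\leq\|Ah-Z_n\|_H+o_P(1).
\end{equation*}
The sequence $(\Pi Z_n)$ is tight. So for each $\delta>0$ there is a finite set of elements $Ah$, $h\in\cD$, which is within distance $\delta$ of $\Pi Z_n$ with probability at least $1-\delta$ for all $n$. It follows that $\|Ah_n-Z_n\|_H\leq\|\Pi Z_n-Z_n\|_H+o_P(1)$. Since $Ah_n\in\cC$,
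\begin{equation*}
\|Ah_n-\Pi Z_n\|_H^2\leq\|Ah_n-Z_n\|_H^2-\|\Pi Z_n-Z_n\|_H^2=o_P(1).
\end{equation*}
Thus $Ah_n\to\Pi Z$ in distribution, and we apply $L_\xi$.
\end{proof}

\section{Proof part III: necessity of sparsity}\label{sc:proof3}

At a function which is not sparse, the constraint is inactive to first order in infinitely many directions. In case (C) we find these directions by perturbing the Legendre transform, a device known from optimal transport \cite{Gan94}.

\begin{lemma}\label{th:directions}
Let $\gd\in\cG$ not be sparse. There is an infinite-dimensional subspace $M\subset L^\infty(\Omega)$ with the following property. For each $h\in M$ there are $g_t\in\cG$, defined for small $t>0$, such that $\|g_t\|_\infty\leq\|\gd\|_\infty+1$ and $(g_t-\gd)/t\to h$ in $L^1(\Omega)$ as $t\to0$.
\end{lemma}

\begin{proof}
In case (M) let $M:=\{\theta\circ\gd:\theta\in C^1_c(\R)\}$ and $g_t:=\gd+t\,\theta\circ\gd$. This function is nondecreasing if $t\|\theta'\|_\infty\leq1$. As $\gd$ is not a step function, the image of the Lebesgue measure under $\gd$ has infinite support. Functions $\theta$ with disjoint supports show that $\dim M=\infty$.

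In case (C) let $M:=\{-\theta\circ\nabla\gd:\theta\in C_c(\R^d)\}$ and
\begin{equation*}
g^\ast(y):=\sup_{x\in\Omega}\bigl(x\cdot y-\gd(x)\bigr),\qquad g_t(x):=\sup_{y\in\R^d}\bigl(x\cdot y-g^\ast(y)-t\theta(y)\bigr).
\end{equation*}
Each $g_t$ is convex and $|g_t-g_0|\leq t\|\theta\|_\infty$ on $\Omega$. The function $g_0$ equals $\gd$ in the interior of $\Omega$, and $\|g_0\|_\infty\leq\|\gd\|_\infty$.

Let $x$ be an interior point at which $\gd$ is differentiable. The continuous function $y\mapsto x\cdot y-g^\ast(y)$ tends to $-\infty$ as $|y|\to\infty$ and has the unique maximizer $y_0=\nabla\gd(x)$. So maximizers $y_t$ in the definition of $g_t(x)$ converge to $y_0$, and
\begin{equation*}
-\theta(y_0)\leq\frac{g_t(x)-\gd(x)}t\leq-\theta(y_t).
\end{equation*}
Dominated convergence gives the limit in $L^1$.

If $\dim M<\infty$, then almost everywhere $\nabla\gd$ takes one of finitely many values $z_1,\ldots,z_N$. In that case $\gd(x)=\max_j(x\cdot z_j-g^\ast(z_j))$ almost everywhere, so $\gd$ is sparse.
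\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Assume (i) and choose $\tau$ with $e_\tau(\gd)=0$. Then (ii) follows from \eqref{eq:stab}. For $g\in\cN_n$ we obtain $e_\tau(g)\leq\|g-\gd\|_\tau\leq cn^{-1/2}$, and \eqref{eq:rate} with $g$ as the structural function gives (iii). Clearly (iii) implies (iv). Also (ii) implies (iv), by taking $\tilde g=\gd$. It remains to show that (iv) fails if $\gd$ is not sparse.

For $g\in\cN_n$ the Kullback--Leibler divergence between the laws of the sample under $g$ and under $\gd$ is $\frac n2\|T(g-\gd)\|_2^2\leq\frac12$. By Pinsker's inequality their total variation distance is at most $\frac12$. Le Cam's two-point argument then shows that, for every estimator and every norm,
\begin{equation}\label{eq:lecam}
\max\bigl\{\E_g\|\tilde g-g\|,\ \E_{\gd}\|\tilde g-\gd\|\bigr\}\geq\tfrac14\|g-\gd\|.
\end{equation}

Fix $\tau$ and $\mu>0$. We have $Th=\int h(x)k_x\,dx$. The set of all $k_x$ is compact in $L^2$, and in case (M) so is the set of derivatives $k_x'$. Choose an orthogonal projection $\Pi_0$ of finite rank with $\|(I-\Pi_0)k_x\|_2\leq\mu$ for all $x$. In case (M) require in addition that $\|(I-\Pi_0)k'_x\|_2\leq\mu$ for all $x$ and that $\Pi_0k_a=k_a$ for $a\in S$. Then
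\begin{equation*}
\|(I-\Pi_0)k_x\|_2\leq\mu\,\omega(x)\qquad\text{for all }x\in\Omega.
\end{equation*}
The space $M$ from Lemma~\ref{th:directions} contains some $h$ with $\Pi_0Th=0$ and $\|h\|_\tau=1/(2\mu)$. For this $h$ we have $\|Th\|_2\leq\mu\|h\|_\tau=\frac12$.

Put $t:=n^{-1/2}$. Since $T$ is bounded from $L^1(\Omega)$ to $L^2$, for large $n$ we have $g_t\in\cN_n$ and $\|g_t-\gd\|_\tau\geq t/(4\mu)$. By \eqref{eq:lecam} the lower limit in (iv) is at least $1/(16\mu)$, and $\mu$ was arbitrary.
\end{proof}

\section{Remarks and open questions}

For the trivial partition in case (M), estimate \eqref{eq:rate} and Lemma~\ref{th:interior} bound the error by $\cO(\osc\gd+n^{-1/2})$, in $L^1$ and uniformly on interior subintervals. This covers the neighborhoods of constants studied in \cite{CheWil17}, and the proof then needs only $r=0$. The hypotheses are not nested, however. The stability estimate of \cite{CheWil17} requires a monotone instrument but no injectivity, whereas ours requires injectivity but no ordering.

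The $L^1$-rate $n^{-1/4}$ in Corollary~\ref{th:cor} is optimal on $\cN_n$ in the setting of Theorem~\ref{th:converse}. Let $\gd$ jump by $J$ at $a$, and obtain $g$ by replacing $\gd$ on $(a-t,a+t)$ with the mean of its one-sided limits. Then $\|g-\gd\|_{L^1}=Jt$ and $\|T(g-\gd)\|_2\leq ct^2$, so \eqref{eq:lecam} applies with $t$ of order $n^{-1/4}$.

Strong completeness cannot be weakened to injectivity of $T$ on $L^1$. Let $f_1,f_2,\ldots$ span a dense subspace of $\{f\in C^1[0,1]:\int f\,dx=0,\ f(1)=0\}$, with $\sum_j\|f_j\|_{C^1}\leq\frac12$. Let $(X,W)$ have the density $1+\sum_jf_j(x)\cos(\pi jw)$ on $[0,1]^2$. If $h\in L^1$ and $Th=0$, then $h$ has mean zero and is orthogonal to all test functions of mean zero, so $h=0$. On the other hand, the nondecreasing functions $g=1_{[1-t,1]}-t$ satisfy $\|Tg\|_2\leq t^2$ and $|g|\geq t$ for $t\leq\frac12$. By \eqref{eq:lecam}, no estimator converges faster than $n^{-1/4}$ on the neighborhoods $\cN_n$ of $\gd=0$, in any of the norms $\|\cdot\|_\tau$.

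Estimate \eqref{eq:uniform} also yields confidence sets. If $\sigma\leq\bar\sigma$, then by Chebyshev's inequality
\begin{equation*}
\bigl\{g\in\cG:\|g\|_\infty\leq B,\ \|A_ng-b_n\|_H\leq\bar\sigma(\alpha n)^{-1/2}\bigr\}
\end{equation*}
contains $\gd$ with probability at least $1-\alpha$, for every $n$ and every $\gd\in\cG$ with $\|\gd\|_\infty\leq B$. If $e_\tau(\gd)=0$ and $B\leq n^{1/8}$, its diameter in $\|\cdot\|_\tau$ is $\cO_P(n^{-1/2})$. Further constraints which $\gd$ satisfies, such as monotonicity in addition to convexity, may be added to \eqref{eq:est} without affecting \eqref{eq:rate}.

Our argument gives no bound on $\gamma_\tau$. In an ill-posed problem this constant must deteriorate as the partition is refined, so the parametric rate may set in late. It is open how $\gamma_\tau$ grows for concrete instruments, and whether \eqref{eq:est} is minimax optimal over smoothness classes.

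We have not treated monotone functions of several regressors. There the difference from a step function can concentrate with both signs along whole interfaces, so interpolation at finitely many points no longer suffices in Proposition~\ref{th:approx}. We do not know which functions take the place of the sparse ones in that case.

\end{document}
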